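# On the rank of $J_0(q)$: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kowalski and Michel that, for $q$ prime, the analytic rank of $J_0(q)$ is at most an absolute constant times its dimension. The proof shows that the proportion of newforms of analytic rank $k$ is $O(e^{-k/8})$. It uses neither the explicit formula, nor a density theorem for zeros, nor a trace formula. Its only averaging tool is the large sieve inequality, which is proved here in a few lines.

## 1 Introduction

Following Mestre [Me], analytic ranks have usually been bounded through the explicit formula. This works best under the generalized Riemann hypothesis, and under that hypothesis Brumer [Br] showed that the analytic rank of the Jacobian $J_0(q)$ of $X_0(q)$ is at most $(3/2+o(1))\dim J_0(q)$. Kowalski and Michel obtained the same order of magnitude with no hypothesis [KM1, Théorème 1.2]. (In prime level, $J_0(q)$ equals its new part.)

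**Theorem 1.1** *For $q$ prime,*
$$\operatorname{rank}_a J_0(q)\ll \dim J_0(q),$$
*with an absolute implied constant.*

Their proof combines the explicit formula, a test function of Perelli and Pomykala [P-P], and a density theorem for zeros at distance $1/\log q$ from the critical line. The density theorem is the hard part. It is proved in [KM2, KM3] from the Petersson formula, an analysis of a mollified second moment and a zero-counting lemma of Selberg. A further argument removes the Petersson weights.

Later work refined this approach. The constant $6.5$ was obtained in [KM4]. Kowalski, Michel and VanderKam [KMV] lowered it by mollifying central derivatives of fixed order, the very large ranks being still controlled through zeros. Heath-Brown and Michel [HB-M] proved that large ranks are exponentially rare, again with the explicit formula; see also [BFKMMS]. For a different family, the quadratic twists of an elliptic curve, the mean analytic rank is announced in [OA]; that work is not used here.

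Let $S_2(q)^+$ be the set of newforms of weight 2 and level $q$, and let $r_f$ be the order of vanishing of $L(f,s)$ at the central point. By the Eichler–Shimura factorization,
$$\operatorname{rank}_a J_0(q)=\sum_{f\in S_2(q)^+}r_f .$$
We also use the harmonic average
$$\sum_f^h X_f:=\sum_{f\in S_2(q)^+}\omega_fX_f,\qquad \omega_f=\frac1{4\pi(f,f)} .$$
We prove the following form of the theorem of Heath-Brown and Michel.

**Theorem 1.2** *For $q$ prime and every integer $k\ge0$,*
$$\sum_{r_f=k}^h1\ll e^{-k/4},\qquad |\{f\in S_2(q)^+: r_f=k\}|\ll e^{-k/8}\dim J_0(q),$$
*with absolute implied constants.*

Multiplying by $k$ and summing gives Theorem 1.1, and also the harmonic bound $\sum^h_f r_f\ll1$ of [KM1, Théorème 1.3].

The idea is as follows. Put $\delta=k/\log q$, and evaluate at $1/2+\delta$ the Taylor polynomial of degree less than $k$ of the completed $L$-function at $1/2$. If $r_f=k$, the result is zero. For a typical form, however, it is close to the value of the function at $1/2+\delta$, and that value can be nearly inverted by a short Dirichlet polynomial. Both errors are exponentially small in $k$. We thus obtain a short linear combination of Hecke eigenvalues which has very small coefficients but is close to 1 whenever $r_f=k$. The large sieve then says that such forms are rare.

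**Remark.** — The closest earlier work is [KMV], where linear combinations of central derivatives are already mollified. Mollifiers go back to Selberg [Se]. The Sato–Tate model of §2.3 is standard (see [C-M]), and bounding a smoothed sieve sum by an Euler product under a double integral is a familiar device (see [G-T, Appendix D]). The simplification comes from letting the order of the derivatives grow with the rank, up to $\log q$, and from arranging the argument so that only upper bounds are needed. It does not give a competitive numerical constant.

Throughout, $q$ is a prime with $S_2(q)^+$ nonempty, since otherwise there is nothing to prove. Implied constants are absolute, and $\int_{(\sigma)}$ is the integral upwards along the line of real part $\sigma$.

## 2 Normalizations and preliminary lemmas

Let $S_2(q)$ be the space of cusp forms of weight 2 for $\Gamma_0(q)$, with the inner product $(f,g)=\int_{\Gamma_0(q)\backslash\mathbf H}f\bar g\,dx\,dy$. As $q$ is prime, $S_2(q)^+$ is an orthogonal basis of it, and
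$$|S_2(q)^+|=\dim J_0(q)=q/12+O(1).$$
For $f\in S_2(q)^+$ write
$$f(z)=\sum_{n\ge1}\lambda_f(n)\sqrt n\,e^{2\pi inz},\qquad \lambda_f(1)=1,\qquad L(f,s)=\sum_{n\ge1}\lambda_f(n)n^{-s}.$$
We use the following classical facts (see [I-K, Chapters 5 and 14]).

1. The $\lambda_f(n)$ are real, $|\lambda_f(n)|\le\tau(n)\le2\sqrt n$, and
$$\lambda_f(m)\lambda_f(n)=\sum_{d\mid(m,n),\ q\nmid d}\lambda_f(mn/d^2).\tag{1}$$

2. One has $f(-1/qz)=\pm qz^2f(z)$. The function
$$\xi_f(s)=G(s)L(f,\tfrac12+s),\qquad G(s)=\Big(\frac{\sqrt q}{2\pi}\Big)^s\Gamma(1+s),$$
is entire, bounded in vertical strips, and either even or odd. Its order at $0$ is $r_f$, so its parity is $(-1)^{r_f}$.

We also need the trivial bound
$$r_f\le C_0\log q,\tag{2}$$
where $C_0\geq 1$ is absolute. It follows from Jensen's formula in the disc $|s-2|\le4$, since $|\xi_f(2)|\gg1$ and, by the Phragmén–Lindelöf principle, $\xi_f(s)\ll q^3$ for $|\Re s|\le6$.

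### 2.1 The large sieve

The next inequality is well known (see [D-I] and [I-K, Chapter 7]). The proof below rests on a standard count of points in an orbit, as in [Iw, Chapter 2].

**Lemma 2.1** *For $N\ge1$ and any complex numbers $a_n$,*
$$\sum_f^h\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2\ll\Big(1+\frac Nq\Big)\sum_{n\le N}|a_n|^2 .$$

*Proof.* Let $\Pi(\eta)=\{x+iy:0\le x<1,\ y>\eta\}$. For $g=\sum b(n)\sqrt n\,e^{2\pi inz}\in S_2(q)$, Parseval's formula gives
$$4\pi\int_{\Pi(\eta)}|g|^2\,dx\,dy=\sum_{n\ge1}|b(n)|^2e^{-4\pi n\eta}.\tag{3}$$

An orbit $\Gamma_0(q)z$ has at most $1+\pi/(q\eta)$ points in $\Pi(\eta)$. Indeed, such a point $\gamma z$ is determined by the bottom row $\pm(c,d)$ of $\gamma$, and it satisfies $|cz+d|^2<y/\eta$. For two distinct points, the vectors $cz+d$ and $c'z+d'$ span a parallelogram of area $|cd'-c'd|\,y\ge qy$. The lines that they generate therefore make an angle of at least $q\eta$, which proves the claim.

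Taking $\eta=1/N$ in (3), we obtain
$$\sum_{n\le N}|b(n)|^2\ll(1+N/q)\,(g,g).$$
Now put $c_f=\sum_{n\le N}a_n\lambda_f(n)$ and $S=\sum^h_f|c_f|^2$, and choose $g=\sum_f\omega_f\bar c_ff$. Then $4\pi(g,g)=S=\sum_{n\le N}a_nb(n)$. By Cauchy's inequality, $S^2\ll(1+N/q)\,S\sum|a_n|^2$. ∎

### 2.2 The Petersson norms on average

The following bound is all that is needed to remove the harmonic weights.

**Lemma 2.2** *We have $\sum_{f\in S_2(q)^+}\omega_f^{-1}\ll q^2$.*

*Proof.* Let $D$ be the usual fundamental domain for $SL_2(\mathbf Z)$. A fundamental domain for $\Gamma_0(q)$ consists of $D$ and the images of $D+j$, $0\le j<q$, under $z\mapsto-1/z$. The involution $z\mapsto-1/qz$ preserves $|f|^2dx\,dy$ and sends these $q$ images to the sets $(D+j)/q$. These sets have disjoint interiors and lie in one half-strip of width 1 above the line $y=1/(2q)$. The domain $D$ also lies in such a half-strip. Hence, by (3) and then (1),
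$$\omega_f^{-1}\le2\sum_{n\ge1}\lambda_f(n)^2e^{-2\pi n/q}=2\sum_{m\ge1}\kappa(m)\lambda_f(m^2),$$
where
$$0\le\kappa(m)=\sum_{d\ge1,\ q\nmid d}e^{-2\pi dm/q}\le\frac1{e^{2\pi m/q}-1}\le\frac qm\,e^{-m/q}.$$
Split the sum over $m$ into ranges $M\le m<2M$ with $M=1,2,4,\dots$. Minkowski's inequality and Lemma 2.1, with $N=4M^2$, give
$$\Big(\sum_f^h\omega_f^{-2}\Big)^{1/2}\ll\sum_M\Big(1+\frac{M^2}q\Big)^{1/2}\frac{q\,e^{-M/q}}{M^{1/2}}\ll q\sum_M\Big(M^{-1/2}+\Big(\frac Mq\Big)^{1/2}e^{-M/q}\Big)\ll q .$$
The square of the left side is $\sum_f\omega_f^{-1}$. ∎

### 2.3 Finite Euler products

Give $\Omega=\prod_{p<q}[-2,2]$ the product of the Sato–Tate probability measures $\frac1{2\pi}\sqrt{4-t_p^2}\,dt_p$, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. For $\Re s>0$, define functions of $t=(t_p)\in\Omega$ by
$$Z_s=\prod_{p<q}\big(1-t_pp^{-1/2-s}+p^{-1-2s}\big)^{-1}=\sum_{n\ge1}\frac{X_n}{n^{1/2+s}},\qquad Z_s^{-1}=\sum_{m\ge1}\frac{Y_m}{m^{1/2+s}} .$$
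The product is finite. So both series converge absolutely, and for fixed $q$ the functions $Z_s^{\pm1}$ are holomorphic and bounded in $\Re s>0$, uniformly on $\Omega$. The coefficients are multiplicative and satisfy $|X_n|,|Y_n|\le\tau(n)$.

Let $V(N)$ be the span of the monomials $\prod t_p^{j_p}$ with $\prod p^{j_p}\le N$. Then $X_n,Y_n\in V(n)$ and $V(N)V(N')\subset V(NN')$. For $t_p=2\cos\theta$ we have $X_{p^j}=\sin((j+1)\theta)/\sin\theta$, and these are the orthonormal polynomials for the Sato–Tate measure. Hence the $X_n$ with $n<q$ form an orthonormal basis of $V(q-1)$.

Each newform defines a point $t_f=(\lambda_f(p))_{p<q}$ of $\Omega$, and $X_n(t_f)=\lambda_f(n)$ for $n<q$ by (1). Lemma 2.1 therefore gives
$$\sum_f^h|P(t_f)|^2\ll\|P\|^2\qquad\text{for all }P\in V(q-1).\tag{4}$$

The next lemma replaces the computation of a mollified second moment.

**Lemma 2.3** *There is an absolute integer $C\ge1$ such that, for $\sigma>0$ and $\Re s,\Re w\ge\sigma$,*
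$$\|Z_s/Z_w\|\le\big(2+|s-w|/\sigma\big)^C .$$

*Proof.* Put $\Delta=|s-w|$. For a prime $p<q$, let $a=p^{-1/2-s}$, $b=p^{-1/2-w}$ and $\rho=p^{-1/2-\sigma}$. Then $|a|,|b|\le\rho$ and
$$|a-b|\le\rho\min(2,\Delta\log p)\ll\rho\,(1-p^{-\Delta}).$$
Since $|1-t_pa+a^2|\ge(1-2^{-1/2})^2$, the factor of $Z_s/Z_w$ at $p$ is
$$R_p=1+(a-b)\,\frac{t_p-a-b}{1-t_pa+a^2}=1+(a-b)\big(t_p+O(\rho)\big).$$
Thus $|R_p|^2=1+2t_p\Re(a-b)+O(\rho|a-b|)$. The variables $t_p$ are independent and have mean zero, so for an absolute integer $C\geq1$,
$$\|Z_s/Z_w\|\le\exp\Big(C\sum_pp^{-1-2\sigma}(1-p^{-\Delta})\Big)\le\Big(\frac{\zeta(1+2\sigma)}{\zeta(1+2\sigma+\Delta)}\Big)^C .$$
Finally, $\max(1,1/u)\le\zeta(1+u)\le2\max(1,1/u)$ for $u>0$, so the last quotient is at most $2+\Delta/\sigma$. ∎

## 3 Unconditional bounds for the analytic rank

### 3.1 A polynomial that detects the rank

**Proposition 3.1** *For every integer $k$ with $C+4\le k\le C_0\log q$, there is a polynomial $P\in V(q-1)$ such that*
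$$\|P\|\ll e^{-k/8},\qquad\text{and}\qquad P(t_f)=1+O(e^{-k})\ \text{ whenever } r_f=k .$$

*Proof.* Put $\delta=k/\log q$, so that $q^\delta=e^k$ and $\delta\le C_0$. Choose $\ell\in\{C+1,C+2\}$ of the same parity as $k$, and set
$$H_j(s)=\frac{2s}{s^2-\delta^2}\Big(\frac\delta s\Big)^j,\qquad H(s)=H_\ell(s)-H_k(s)=\frac2s\sum_{j=\ell,\ell+2,\dots,k-2}\Big(\frac\delta s\Big)^j .$$
The kernel $H$ picks out the Taylor terms described in the introduction. The terms of degree less than $\ell$ are omitted to make it decay quickly.

Each $H_j$ has residue 1 at $s=\delta$. If $\Re s>0$ and $|s-\delta|\ge\delta/2$, then $|s+\delta|\ge|s|$ and $|s-\delta|\ge|s|/3$, so
$$|H_j(s)|\le\frac6{|s|}\Big|\frac\delta s\Big|^j .\tag{5}$$
Put $\Phi(s)=G(s)/G(\delta)$ and $\sigma_0=8(C_0+1)$. Since $|\Gamma(1+s)|\le\Gamma(1+\Re s)$ for $\Re s\geq0$, we have
$$\Phi(s)\ll q^{(\Re s-\delta)/2}\qquad(0\le\Re s\le\sigma_0).\tag{6}$$
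Define two functions on $\Omega$:
$$A=\frac1{2\pi i}\int_{(2\delta)}Z_s\,\Phi(s)H(s)\,ds,\qquad B=\frac1{2\pi i}\int_{(2\delta)}Z_w^{-1}\,q^{(w-\delta)/4}H_\ell(w)\,dw .$$

*Step 1: $AB$ is close to 1.* Write $H=H_\ell-H_k$, and move both integrals containing $H_\ell$ to the line of real part $\delta/2$, crossing the pole at $\delta$. This gives
$$A=Z_\delta+\frac1{2\pi i}\int_{(\delta/2)}Z_s\,\Phi(s)H_\ell(s)\,ds-\frac1{2\pi i}\int_{(2\delta)}Z_s\,\Phi(s)H_k(s)\,ds,$$
$$B=Z_\delta^{-1}+\frac1{2\pi i}\int_{(\delta/2)}Z_s^{-1}\,q^{(s-\delta)/4}H_\ell(s)\,ds .$$
By (5) and (6), the factor multiplying $Z_s^{\pm1}$ in each of these three integrals is $O(\varepsilon\,|s|^{-1}|\delta/s|^{C+1})$, where $\varepsilon$ is respectively
$$q^{-\delta/4}=e^{-k/4},\qquad q^{\delta/2}2^{-k}=(\sqrt e/2)^k,\qquad q^{-\delta/8}=e^{-k/8}.$$
For the second one we used $|\delta/s|\le1/2$ on the line $\Re s=2\delta$. All three quantities are at most $e^{-k/8}$, and $\int\delta|s|^{-2}|ds|\le2\pi$ on both lines. Hence
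$$A=Z_\delta+\int Z_s\,d\alpha(s),\qquad B=Z_\delta^{-1}+\int Z_w^{-1}\,d\beta(w),$$
where $\alpha$ and $\beta$ are complex measures on the half-plane of real part $\ge\delta/2$, independent of $t$, with
$$\int|s/\delta|^C\,|d\alpha(s)|\ll e^{-k/8},\qquad\int|w/\delta|^C\,|d\beta(w)|\ll e^{-k/8}.$$
In this half-plane $2+2|s-w|/\delta\le16|sw|/\delta^2$, so Lemma 2.3 gives $\|Z_s/Z_w\|\ll|s/\delta|^C|w/\delta|^C$. Applying Minkowski's inequality to
$$AB-1=\int\frac{Z_s}{Z_\delta}\,d\alpha(s)+\int\frac{Z_\delta}{Z_w}\,d\beta(w)+\iint\frac{Z_s}{Z_w}\,d\alpha(s)\,d\beta(w),$$
we obtain
$$\|AB-1\|\ll e^{-k/8}.\tag{7}$$

*Step 2: $A$ and $B$ are short.* Expanding the Dirichlet series in the definitions gives
$$A=\sum_{n\ge1}\frac{X_n}{\sqrt n}\,u(n),\qquad B=\sum_{m\ge1}\frac{Y_m}{\sqrt m}\,v(m),$$
where
$$u(n)=\frac1{2\pi i}\int_{(2\delta)}n^{-s}\Phi(s)H(s)\,ds,\qquad v(m)=\frac1{2\pi i}\int_{(2\delta)}m^{-w}q^{(w-\delta)/4}H_\ell(w)\,dw .$$
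By (5), $v(m)\ll q^{\delta/4}$. For $m>q^{1/4}$, moving the line to the right shows that $v(m)=0$. Thus
$$B\in V(q^{1/4}),\qquad\sup_\Omega|B|\ll q^{(1+C_0)/4}.$$

The only pole of $H$ is at $0$, so $u(n)$ may be computed on any line of positive real part. On the line $\Re s=\sigma_0$, (5) and (6) give $u(n)\ll(\sqrt q/n)^{\sigma_0}$. Therefore
$$E:=\sum_{n>q^{2/3}}\frac{\tau(n)}{\sqrt n}\,|u(n)|\ll q^{2/3-\sigma_0/6},$$
and our choice of $\sigma_0$ yields
$$E\,\sup_\Omega|B|\ll q^{-C_0}\le e^{-k}.\tag{8}$$
Now set
$$A^\flat=\sum_{n\le q^{2/3}}\frac{X_n}{\sqrt n}\,u(n),\qquad P=1-A^\flat B .$$
Then $P\in V(q^{11/12})\subset V(q-1)$. Since $|A-A^\flat|\le E$ on $\Omega$, (7) and (8) give $\|P\|\ll e^{-k/8}$.

*Step 3: $A^\flat$ almost vanishes at forms of rank $k$.* Suppose that $r_f=k$. Then $\xi_f$ has parity $(-1)^k$ and a zero of order $k$ at $0$. The kernel $H$ has the opposite parity, and its pole at $0$ has order $k-1$. So $\xi_fH$ is entire and odd, and it decays at least like $|s|^{-2}$ in vertical strips. Its integral along the imaginary axis vanishes, and hence so does its integral along $\Re s=1$. On that line we may expand the Dirichlet series, and we find
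$$0=\frac1{2\pi i\,G(\delta)}\int_{(1)}\xi_f(s)H(s)\,ds=\sum_{n\ge1}\frac{\lambda_f(n)}{\sqrt n}\,u(n).$$
The terms with $n\le q^{2/3}$ add up to $A^\flat(t_f)$, so $|A^\flat(t_f)|\le E$. By (8), $P(t_f)=1+O(e^{-k})$. ∎

### 3.2 The harmonic bound

We prove the first estimate of Theorem 1.2. If $k>C_0\log q$, the sum is empty by (2). If $k$ is bounded by an absolute constant, the estimate follows from $\sum^h_f1\ll1$, which is Lemma 2.1 with $N=1$. In the remaining range, the polynomial of Proposition 3.1 satisfies $|P(t_f)|\ge1/2$ whenever $r_f=k$. Then (4) gives
$$\sum_{r_f=k}^h1\le4\sum_f^h|P(t_f)|^2\ll\|P\|^2\ll e^{-k/4}.$$

### 3.3 The bound for the analytic rank

By Cauchy's inequality, Lemma 2.2 and the bound just proved,
$$|\{f:r_f=k\}|\le\Big(\sum_f\omega_f^{-1}\Big)^{1/2}\Big(\sum_{r_f=k}^h1\Big)^{1/2}\ll q\,e^{-k/8}.$$
Since $J_0(q)\neq0$, we have $q\ll\dim J_0(q)$, and Theorem 1.2 follows. Finally,
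$$\operatorname{rank}_aJ_0(q)=\sum_{k\ge1}k\,|\{f:r_f=k\}|\ll\dim J_0(q)\sum_{k\ge1}k\,e^{-k/8}\ll\dim J_0(q),$$
which is Theorem 1.1. ∎
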